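\documentclass{amsart}
\usepackage{amsmath,amscd,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}

\begin{document}

\title[Products of phantom mapping cones]{The Lusternik-Schnirelmann category of products of phantom mapping cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55M30}
\keywords{Phantom map, Lusternik-Schnirelmann category, mapping telescope, $K$-theory, cuplength}

\begin{abstract}
Let $C$ be the mapping cone of an essential map $\Sigma K(\Z,5)\to S^4$. Roitberg proved that $C\times S^n$ and $C\times C$ have LS category $3$, and that the same holds for a finite-dimensional companion $D$ of $C$. We give a short proof of these results. The lower bounds come from a single non-zero square in complex $K$-theory, and the upper bound for $C\times C$ comes from an explicit open cover of a mapping telescope. With no extra work, the argument gives $\cat(C^k)=k+1=\cat(D^k)$ for every $k\geq1$.
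\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the two theorems of Roitberg's paper \cite{R3}, and extends the second to any number of factors.

Put $K=K(\Z,5)$ and $S=S^4$. Let $M=S^6_{(0)}$ be the rational $6$-sphere and $r\colon\Sigma K\to M$ a rationalization. By a theorem of Zabrodsky \cite[Theorem D]{Z} (see \cite{R2}), composition with $r$ is a bijection $[M,S]\to[\Sigma K,S]$. Fix an essential map $\phi\colon\Sigma K\to S$ and write
$$\phi=\psi\circ r,\qquad \psi\colon M\longrightarrow S.$$
The spaces to be studied are the mapping cones $C$ of $\phi$ and $D$ of $\psi$. Category is normalized so that a point has category $0$.

The first result is \cite[Theorem 1.1]{R3}.

\begin{thm}\label{spheres}
For every $n\geq1$,
$$\cat(C\times S^n)=3=\cat(D\times S^n).$$
\end{thm}

The second concerns the $k$-fold Cartesian powers. Its case $k=1$ is the main result of \cite{R2}, and its case $k=2$ is \cite[Theorem 1.2]{R3}.

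\begin{thm}\label{powers}
For every $k\geq1$,
$$\cat(C^k)=k+1=\cat(D^k).$$
\end{thm}

As an application, suppose that $\phi$ becomes inessential at each prime, as in \cite[Example 2]{R2}. Then $C^k$ lies in the Mislin genus of $(S\vee\Sigma^2K)^k$, which has category $k$. So the categories of these two spaces differ by exactly one, whatever the value of $k$.

In \cite{R3}, Theorem \ref{spheres} is deduced from the calculations of \cite{R2} and Iwase's theory of Hopf invariants \cite{I}. The inequality $\cat(C\times C)\leq3$ is proved there by obstruction theory in a Ganea fibration, followed by an inverse limit argument. Roitberg notes that this method gives $\cat(C^k)\leq k+1$ for $k\leq6$ but fails at $k=7$. The inequality $\cat(C\times C)\geq3$ uses Hopf invariants again, together with specially constructed ``refined cup products'' with values in skeleta of Eilenberg-Mac Lane complexes. Stanley \cite{S} has given another proof of the result of \cite{R2}, through the category of maps.

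The proofs in the next section use none of this machinery, and they treat $C$ and $D$ together. Zabrodsky's theorem serves only to supply the factorization that defines $D$.

For the lower bounds we keep Roitberg's plan of multiplying a non-zero square by a spherical class, but we carry it out in complex $K$-theory. There the required square is pulled back from $\HP^2$. That it survives on $C$, and not only on $D$, depends on Lemma \ref{injective}. This lemma is a special case of Anderson and Hodgkin's calculation of the $K$-theory of Eilenberg-Mac Lane complexes \cite{AH}. We include a direct proof, based on the familiar series for $\log(1+\xi)$ in the rational $K$-theory of projective space.

For the upper bounds we write $C^k$ and $D^k$ as telescopes of $k$-fold products of suspensions. Hardie's general estimate \cite{Har} bounds the category of such a telescope by $2k$. Here the bonding maps are products of based maps, so they cannot increase the number of coordinates that differ from the base point. This lowers the bound to $k+1$. The covering argument is in the spirit of the classical proof of the product inequality \cite{F}. An early instance of the resulting bound is Ganea and Hilton's $\cat(K(\Q,1)^2)\leq3$ \cite{GH}.

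\section{Proofs}

Spaces are pointed countable CW-complexes, and attaching maps are taken to be cellular. We take $M$ to be a telescope of $6$-spheres. We write $KU^*$ and $KU_*$ for \emph{reduced} complex $K$-theory and $K$-homology, as represented by the Bott spectrum. In particular $KU^1(A)=[A,U]$, where $U$ is the infinite unitary group. As in any multiplicative cohomology theory, a non-zero product of $j$ reduced classes on a connected space forces its category to be at least $j$.

We use two universal coefficient sequences. The first is for homotopy classes of maps out of the Moore space $M$ \cite[Proposition 4H.2]{Hat}, and is natural in $Y$:
\begin{equation}\label{moore}
0\to\Ext(\Q,\pi_7Y)\to[M,Y]\to\Hom(\Q,\pi_6Y)\to0.
\end{equation}
The second, due to Anderson and Yosimura \cite{Y}, holds for every CW-complex $A$ and is natural in $A$:
\begin{equation}\label{uct}
0\to\Ext(KU_0(A),\Z)\to KU^1(A)\to\Hom(KU_1(A),\Z)\to0.
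\end{equation}

\begin{lem}\label{injective}
The homomorphism $r^*\colon KU^1(M)\to KU^1(\Sigma K)$ is injective.
\end{lem}

\begin{proof}
We have $KU_0(M)\cong\Q$ and $KU_1(M)=0$. Since $r$ is a rational equivalence, $r_*\colon KU_0(\Sigma K)\to KU_0(M)$ has torsion kernel. The Chern character identifies $KU_0(M)$ with $\Q$ in such a way that
$$r_*(z)=\langle\iota,\ch z\rangle,$$
where $\iota\in H^6(\Sigma K;\Z)$ is the suspension of the fundamental class.

We claim that $r_*$ is onto. Let $L$ be the Hopf line bundle over $\CP^m$, and put $c=c_1(L)$ and $\xi=L-1$. Then $\xi,\dots,\xi^m$ is a basis of $KU^0(\CP^m)$. Let $z_m\in KU_0(\CP^m)$ be the element dual to $\xi^m$. From $\ch\xi=e^c-1$ we get
$$c=\sum_{j=1}^m\frac{(-1)^{j-1}}{j}\ch(\xi^j),\qquad\text{so}\qquad
\langle c,\ch z_m\rangle=\frac{(-1)^{m-1}}{m}.$$
Suspending the map $\Sigma^3\CP^m\to K$ that represents $\Sigma^3c$ gives a map $\Sigma^4\CP^m\to\Sigma K$ that pulls $\iota$ back to $\Sigma^4c$. By Bott periodicity, this map carries $z_m$ to an element of $KU_0(\Sigma K)$ on which $r_*$ takes the value $\pm1/m$. As $m$ is arbitrary, the claim follows.

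We therefore have an exact sequence
$$0=\Hom(\ker r_*,\Z)\to\Ext(KU_0(M),\Z)\to\Ext(KU_0(\Sigma K),\Z).$$
By \eqref{uct}, the middle group is $KU^1(M)$ and the last embeds in $KU^1(\Sigma K)$, compatibly with $r^*$.
\end{proof}

From now on $\alpha\colon A\to S$ denotes either $\phi$ or $\psi$, and $X$ denotes its mapping cone, $C$ or $D$ respectively.

\begin{lem}\label{square}
There is a class $x\in KU^0(X)$ that restricts to a generator of $KU^0(S)$ and satisfies $x^2\neq0$.
\end{lem}

\begin{proof}
Let $h\colon S^7\to S$ be the Hopf map and let $\beta\colon S^7\to U$ generate $\pi_7U\cong\Z$. The groups $\pi_6S^7$, $\pi_6S$ and $\pi_6U$ are finite, and $\pi_7S$ is the direct sum of $\Z h$ and a finite group. Both $\Hom(\Q,-)$ and $\Ext(\Q,-)$ vanish on finite groups. Hence \eqref{moore} gives isomorphisms
$$[M,S]\xleftarrow{\ h_*\ }[M,S^7]\xrightarrow{\ \beta_*\ }KU^1(M).$$
Since $\psi$ is essential, $\psi\simeq h\circ\theta$ for a map $\theta$ with $\theta^*\beta\neq0$. Put $a=\theta\circ r$ if $\alpha=\phi$, and $a=\theta$ if $\alpha=\psi$. In either case we may assume that $\alpha=h\circ a$, and by Lemma \ref{injective},
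\begin{equation}\label{detect}
a^*\beta\neq0\quad\text{in }KU^1(A).
\end{equation}

The factorization $\alpha=h\circ a$ induces a map of cofibration sequences
$$\begin{CD}
S @>>> X @>q>> \Sigma A\\
@| @VVgV @VV\Sigma aV\\
S @>>> \HP^2 @>p>> S^8.
\end{CD}$$
Choose $y\in KU^0(\HP^2)$ restricting to a generator on $S$. Then $\ch(y^2)$ is the square of a generator of $H^4(\HP^2;\Z)$, and so generates $H^8(\HP^2;\Z)$. The Chern character of $\HP^2$ is injective, so $y^2=p^*b$ for a generator $b$ of $KU^0(S^8)$. The class $x=g^*y$ restricts to a generator on $S$, and
$$x^2=q^*(\Sigma a)^*b.$$
Now $(\Sigma a)^*b\neq0$ by \eqref{detect}, and $q^*$ is injective because $KU^0(\Sigma S)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
As $X$ is obtained from a sphere by attaching a cone, $\cat(X)\leq2$. The product inequality gives $\cat(X\times S^n)\leq3$.

Let $\sigma$ generate $KU^n(S^n)$. For any space $B$, the external product with $\sigma$ is injective, being the composite of the suspension isomorphism and a split injection:
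\begin{equation}\label{suspend}
KU^*(B)\cong KU^{*+n}(B\wedge S^n)\hookrightarrow KU^{*+n}(B\times S^n).
\end{equation}
Thus $x^2\times\sigma$ is a non-zero product of three reduced classes on $X\times S^n$, and $\cat(X\times S^n)\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
The class $x^2\times x\times\dots\times x\in KU^0(X^k)$ is a product of $k+1$ reduced classes. Its restriction to $X\times S\times\dots\times S$ is non-zero, by Lemma \ref{square} and repeated use of \eqref{suspend}. Hence $\cat(X^k)\geq k+1$.

For the opposite inequality, we first replace $X^k$ by a telescope. Write $A$ as the union of an increasing sequence of finite subcomplexes $A_m$, $m\geq0$, and let $X_m\subset X$ be the mapping cone of $\alpha|A_m$. The map $\alpha|A_m$ is inessential: it factors through a finite stage of the telescope $M$, which is equivalent to $S^6$, and then through $\theta$, while $\pi_6S^7=0$. So there are based homotopy equivalences
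$$e_m\colon Y_m=\Sigma B_m\longrightarrow X_m,\qquad B_m=S^3\vee A_m,$$
where the suspension is reduced. Choose based cellular maps $f_m\colon Y_m\to Y_{m+1}$ with $e_{m+1}\circ f_m\simeq e_m$ as maps into $X_{m+1}$. Let $T$ be the unreduced mapping telescope of the product maps
$$f_m\times\dots\times f_m\colon Y_m^k\longrightarrow Y_{m+1}^k.$$
The $k$-fold products of the $e_m$ and of the homotopies assemble to a map $T\to X^k$. The homotopy groups of $T$ and $X^k$ are the direct limits of those of the $Y_m^k$ and the $X_m^k$, so this map is a homotopy equivalence. It remains to cover $T$ by $k+2$ open sets, each contractible in $T$.

A point of $T$ is uniquely a pair $(y,t)$ with $y\in Y_m^k$ and $m\leq t<m+1$. Define its \emph{weight} to be
$$w(y,t)=\#\{i: y_i\neq *\}+
\begin{cases}0&\text{if }t\in\Z,\\ 1&\text{if }t\notin\Z.\end{cases}$$
Thus $0\leq w\leq k+1$. For $I\subset\{1,\dots,k\}$, let $E_{m,I}$ be the set of $y\in Y_m^k$ with $y_i\neq*$ exactly when $i\in I$. The sets
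$$E_{m,I}\times\{m\}\qquad\text{and}\qquad E_{m,I}\times(m,m+1),$$
which we call \emph{pieces}, form a locally finite partition of $T$. Each piece is a union of open cells, and has constant weight $|I|$ or $|I|+1$ respectively. The pieces have two further properties.

\begin{enumerate}
\item \emph{Each piece is contractible in $T$.} Indeed, $Y_m-\{*\}=(B_m-\{*\})\times(0,1)$ contracts to the base point in $Y_m$ by sliding the suspension coordinate to $0$. Do this in each coordinate $i\in I$, and then slide $t$ to $m$.

\item \emph{A point in the closure of a piece, but not in the piece, has smaller weight.} On passing to the closure, the coordinates outside $I$ stay at the base point. This holds at $t=m+1$ as well, because $f_m$ is based. So a new point arises only when a coordinate in $I$ becomes the base point, or when a non-integral $t$ becomes an integer. Either change lowers the weight.
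\end{enumerate}

By (2), each $T_j=\{w\leq j\}$ is a subcomplex, and each piece of weight $j$ is closed in $W_j=\{w=j\}$. By local finiteness, $W_j$ is the topological disjoint union of its pieces. Since $T$ is path-connected, (1) shows that $W_j$ is contractible in $T$.

Finally, the subcomplex $T_j$ has an open neighbourhood $N_j$ with a deformation retraction $\rho_j\colon N_j\to T_j$ \cite[Proposition A.5]{Hat}. The set $W_j=T_j-T_{j-1}$ is open in $T_j$, so $V_j=\rho_j^{-1}(W_j)$ is open in $T$. It contains $W_j$ and deforms in $T$ into $W_j$, and is therefore contractible in $T$. The sets $V_0,\dots,V_{k+1}$ cover $T$, whence $\cat(X^k)=\cat(T)\leq k+1$.
\end{proof}

\begin{rem}
Neither half of this proof needs the factors to be equal. Consider a product of $k$ spaces, each of which is a sphere of positive dimension or one of the spaces $C$, $D$, where $\phi$ may vary from factor to factor. If at least one factor is not a sphere, the same argument shows that the product has category $k+1$.
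\end{rem}

\end{document}
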